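\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A DIRECT PROOF OF THE UNIFORM SOBOLEV INEQUALITY FOR K\"AHLER METRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Sobolev inequality of Guo, Phong, Song and Sturm for K\"ahler metrics of bounded Nash--Yau entropy. It uses Yau's theorem, the $\alpha$-invariant and one integration by parts. It needs no Green's function, no uniform $L^\infty$ estimate and no iteration. The proof gives the optimal exponent, requires no lower bound on the volume form, and still yields a Poincar\'e inequality at the critical entropy exponent. It also extends to singular K\"ahler metrics.
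\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Sobolev constants govern much of the analysis on a compact manifold, and in Riemannian geometry they are usually controlled through the Ricci curvature. Guo, Phong, Song and Sturm \cite{GPSS2} discovered that, for K\"ahler metrics, a bound on the entropy of the volume form can take the place of curvature. Their theorem also assumes a pointwise lower bound for the volume form. That assumption was removed by Guedj--T\^o \cite{GT} and, independently, in \cite{GPSS3}. Nguyen--Vu \cite{NV} then obtained every exponent below the optimal one, and W.~Zhang and Y.~Zhang \cite{ZZ} recently reached the optimal exponent.

\smallskip

All of these proofs pass through the Green's function, following \cite{GPS, GPSS1}. They start from a version of Ko\l{}odziej's $L^\infty$ estimate \cite{K} that is uniform as the K\"ahler class degenerates \cite{GPT, GL}. Comparisons with several auxiliary Monge--Amp\`ere equations then give a mean value inequality for the Laplacian, followed by an $L^1$ bound, a lower bound and higher integrability for the Green's function. A last step converts these bounds into a Sobolev inequality.

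\smallskip

The purpose of this paper is to show that this whole chain can be bypassed. We estimate directly the energy of a function $u$ that equals $1$ on a set $E$ and vanishes on a fixed proportion of the manifold. Yau's theorem provides a potential $\psi$ whose Laplacian is large on $E$ and nonnegative on the support of $u$. We pair $\Delta_\omega\psi$ with an increasing function of $4u+\psi/t$. After an integration by parts, the gradient of $\psi$ disappears into a square with a favorable sign. Hence no estimate of $\nabla\psi$ or of $\sup|\psi|$ is needed. It suffices that the set $\{|\psi|>t\}$ be small compared with $E$, and this follows at once from the $\alpha$-invariant.

\smallskip

Several ingredients are borrowed. The use of an auxiliary Monge--Amp\`ere equation together with the arithmetic--geometric mean inequality comes from Chen--Cheng \cite{CC} and Guo--Phong--Tong \cite{GPT}, and is common to all the proofs above. Integrating the resulting inequality by parts recalls Gromov's proof of the Euclidean isoperimetric inequality and the mass transport proof of the Sobolev inequality \cite{CNV}. The passage from capacities to a Sobolev inequality is Maz'ya's truncation argument \cite{M, BCLS}. The step that we believe to be new is Lemma \ref{lem:cap}.

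\smallskip

Sections \ref{sec:smooth} and \ref{sec:sing} state the results for smooth and for singular metrics. Section \ref{sec:proof} contains the complete proof of the main theorem. The extension to singular metrics is carried out in Section \ref{sec:singproof}.

\section{The uniform inequality on smooth K\"ahler manifolds}\label{sec:smooth}

Fix a compact connected K\"ahler manifold $(X,\omega_X)$ of complex dimension $n$, with $\int_X\omega_X^n=1$. To a K\"ahler metric $\omega$ we attach the numbers and the probability measure
$$
V_\omega=[\omega]^n,\qquad I_\omega=[\omega]\cdot[\omega_X]^{n-1},\qquad \mu_\omega=\frac{\omega^n}{V_\omega}=e^{F_\omega}\omega_X^n .
$$
Its $p$-th Nash--Yau entropy is $\mathcal N_p(\omega)=\int_X|F_\omega|^p\,d\mu_\omega$. We write $\Delta_\omega u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2_\omega=g^{i\bar j}u_iu_{\bar j}$.

\begin{theorem}\label{thm:main}
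Let $p\ge n$ and $K>0$, and define $q\ge1$ by
\begin{equation}\label{eq:q}
\frac1q=1-\frac1n+\frac1p .
\end{equation}
There is a constant $C=C(X,\omega_X,p,K)$ such that every K\"ahler metric $\omega$ with $\mathcal N_p(\omega)\le K$ satisfies
\begin{equation}\label{eq:sob}
\Big(\int_X|u-\overline u|^{2q}\,d\mu_\omega\Big)^{1/q}\le C\,I_\omega\int_X|\nabla u|_\omega^2\,d\mu_\omega
\end{equation}
for all $u\in W^{1,2}(X)$, where $\overline u=\int_Xu\,d\mu_\omega$.
\end{theorem}

If $p>n$, then $q>1$. Thus Theorem \ref{thm:main} contains \cite[Theorem 2.1]{GPSS2}, where it is assumed in addition that $e^{F_\omega}\ge\gamma$ for a suitable function $\gamma$. The dependence of $C$ on the background $(X,\omega_X)$ is implicit in that statement. It cannot be avoided, as the choice $\omega=\omega_X$ shows.

The exponent \eqref{eq:q} is the one obtained, and shown to be optimal, in \cite{ZZ} for $p>n\ge 2$. For $p=n$, \eqref{eq:sob} is a uniform Poincar\'e inequality. This endpoint is not covered by the works cited above. Finally, a bound on $\|e^{F_\omega}\|_{L^{1+\varepsilon}(\omega_X^n)}$ controls $\mathcal N_p(\omega)$ for every $p$, so under such a bound every exponent $1\le q<\frac n{n-1}$ is allowed.

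\section{Extension to singular K\"ahler spaces}\label{sec:sing}

Metrics on a singular space are handled on a resolution, which we again call $(X,\omega_X)$. Following Vu \cite{V}, we consider closed positive currents $\omega=\theta+\ddbar\varphi$ with the following properties.
\begin{enumerate}
\item The form $\theta$ is smooth, closed and semipositive, $\int_X\theta^n>0$, and $\varphi$ is bounded.
\item The current $\omega$ is a smooth K\"ahler metric on $X^\circ=X\setminus Z$, for some proper analytic subset $Z$.
\end{enumerate}
By Bedford--Taylor theory \cite{BT}, the measure $\omega^n$ does not charge $Z$ and has total mass $\int_X\theta^n$. So $V_\omega$, $I_\omega$, $\mu_\omega$ and $\mathcal N_p(\omega)$ are defined as before.

\begin{theorem}\label{thm:sing}
Let $p,q,K$ be as in Theorem \ref{thm:main}. Let $\omega$ satisfy \textup{(1)}, \textup{(2)} and $\mathcal N_p(\omega)\le K$. Then \eqref{eq:sob} holds, with $C=C(X,\omega_X,p,K)$ and with integrals taken over $X^\circ$, for every $u\in W^{1,2}_{\rm loc}(X^\circ)$ such that $\int_{X^\circ}(u^2+|\nabla u|_\omega^2)\,\omega^n<\infty$.
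\end{theorem}

By the triangle inequality, it follows that
$$
\Big(\int_{X^\circ}|u|^{2q}\omega^n\Big)^{1/q}\le 2V_\omega^{\frac1q-1}\int_{X^\circ}\big(CI_\omega|\nabla u|^2_\omega+u^2\big)\,\omega^n .
$$
When $I_\omega\le A$ and $V_\omega\ge A^{-1}$, this is the Sobolev inequality on normal K\"ahler spaces of \cite[Theorem 3.1(2)]{GPSS2}. In that paper, property (2) is a separate regularity result, needed to define the Sobolev space; here it is a hypothesis. Sobolev inequalities for more general currents appear in \cite{NV}. We do not revisit the heat kernel, eigenvalue and diameter bounds that \cite{GPSS2} deduces from these inequalities.

\section{Proof of the Sobolev-type inequality}\label{sec:proof}

Apart from standard Hodge theory, we use two classical facts.

\smallskip

\noindent\emph{Yau's theorem} \cite{Y}. If $\omega$ is K\"ahler and $f>0$ is smooth with $\int_Xf\,d\mu_\omega=1$, there is a K\"ahler metric $\omega'\in[\omega]$ with $(\omega')^n=f\omega^n$. Only the existence of $\omega'$ will be used.

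\smallskip

\noindent\emph{The $\alpha$-invariant} \cite[Proposition 2.1]{T}. Given $C_0>0$, there are $\alpha,C_1>0$ such that $\int_Xe^{-\alpha\varphi}\omega_X^n\le C_1$ for every smooth $\varphi$ with $C_0\omega_X+\ddbar\varphi\ge0$ and $\sup_X\varphi=0$.

\smallskip

The entropy enters only through the first lemma. Its proof is routine; compare \cite[Proposition 3.1]{GPSS1} and \cite[Section 1]{GT}. In the proof of Theorem \ref{thm:main} we will take $\nu=\mu_\omega$.

\begin{lemma}\label{lem:tail}
Let $\nu=e^F\omega_X^n$ be a probability measure with $\int_X|F|^pd\nu\le K$. There is $M=M(X,\omega_X,p,K)$ such that any two cohomologous K\"ahler metrics are related by $\omega'=\omega+\ddbar\psi$, where $\psi$ is smooth and
$$
\nu(|\psi|>t)\le\Big(\frac{MI_\omega}{t}\Big)^p\quad\text{for all }t>0 .
$$
\end{lemma}

\begin{proof}
By scaling we may assume $I_\omega=1$. Fix closed real forms $\theta_i$ representing a basis of $H^{1,1}(X,\mathbb R)$, and closed real $(n-1,n-1)$-forms $\xi_i$ representing the dual basis. The form $\theta=\sum_i\big(\int_X\omega\wedge\xi_i\big)\theta_i$ lies in $[\omega]$. Since $\omega>0$, we have $|\omega\wedge\xi_i|\le C\,\omega\wedge\omega_X^{n-1}$ pointwise. Hence $\theta\le C_0\omega_X$, with $C_0=C_0(X,\omega_X)$.

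Write $\omega=\theta+\ddbar\varphi$ and $\omega'=\theta+\ddbar\varphi'$ with $\sup\varphi=\sup\varphi'=0$, and put $\psi=\varphi'-\varphi$. Then $|\psi|\le\max(-\varphi,-\varphi')$, so the $\alpha$-invariant gives $\int_{\{|\psi|>t\}}\omega_X^n\le 2C_1e^{-\alpha t}$. Separating the regions $F\le\alpha t/2$ and $F>\alpha t/2$, we get
$$
\nu(|\psi|>t)\le 2C_1e^{-\alpha t/2}+K\Big(\frac2{\alpha t}\Big)^p\le\Big(\frac Mt\Big)^p. \qedhere
$$
\end{proof}

The second lemma is the key step. It makes no reference to the background metric.

\begin{lemma}\label{lem:cap}
Let $\omega$ be a K\"ahler metric, and let $u:X\to[0,1]$ be a Lipschitz function with $\mu_\omega(\supp u)\le\frac23$ and $m:=\mu_\omega(u=1)>0$. Let $t>0$, and suppose that every K\"ahler metric in $[\omega]$ can be written as $\omega+\ddbar\psi$ with $\mu_\omega(|\psi|>t)\le\frac m{8n}$. Then
$$
m^{1-\frac1n}\le128\,t\int_X|\nabla u|^2_\omega\,d\mu_\omega .
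$$
\end{lemma}

\begin{proof}
The sets $E=\{u=1\}$ and $S=\supp u$ are compact, and the function $\one_S+\frac1{4m}\one_E$ has $\mu_\omega$-integral at most $\frac{11}{12}$. It therefore lies below a smooth $f>0$ with $\int_Xf\,d\mu_\omega=1$. Solve
$$
(\omega+\ddbar\psi)^n=f\omega^n
$$
by Yau's theorem, and normalize $\psi$ so that $B=\{|\psi|>t\}$ has measure at most $\frac m{8n}$. The arithmetic--geometric mean inequality gives $n+\Delta_\omega\psi\ge nf^{1/n}$. With $a=(1+\frac1{4m})^{1/n}$, we obtain
\begin{equation}\label{eq:lap}
\Delta_\omega\psi\ge n(a-1)\ \text{on }E,\qquad\Delta_\omega\psi\ge0\ \text{on }S,\qquad\Delta_\omega\psi\ge-n\ \text{on }X .
\end{equation}

Fix a smooth function $\chi$ with $0\le\chi'\le1$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$. Our test function is
$$
\Phi=\chi\Big(4u+\frac\psi t\Big).
$$
Integrating by parts and completing the square, we find
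\begin{equation}\label{eq:upper}
\begin{split}
\int_X\Phi\,\Delta_\omega\psi\,d\mu_\omega
&=-\int_X\chi'\cdot\Big(4\langle\nabla u,\nabla\psi\rangle_\omega+\frac{|\nabla\psi|_\omega^2}t\Big)d\mu_\omega\\
&=t\int_X\chi'\cdot\Big(4|\nabla u|_\omega^2-\Big|2\nabla u+\frac{\nabla\psi}t\Big|_\omega^2\Big)d\mu_\omega\\
&\le4t\int_X|\nabla u|_\omega^2\,d\mu_\omega .
\end{split}
\end{equation}

On the other hand, $0\le\Phi\le1$ everywhere, $\Phi=1$ on $E\setminus B$, and $\Phi=0$ outside $S\cup B$. So \eqref{eq:lap} gives the pointwise bound
$$
\Phi\,\Delta_\omega\psi\ge n(a-1)\one_E-na\,\one_B .
$$
(On $B$ the right-hand side is at most $-n$.) Since $m\le\frac23$, Bernoulli's inequality shows that $n(1-a^{-1})\ge1-a^{-n}=\frac1{4m+1}\ge\frac14$. Therefore
$$
\int_X\Phi\,\Delta_\omega\psi\,d\mu_\omega\ge am\Big(n(1-a^{-1})-\frac18\Big)\ge\frac{am}8\ge\frac{m^{1-\frac1n}}{32}.
$$
Together with \eqref{eq:upper}, this proves the lemma.
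\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
By Lemma \ref{lem:tail} with $\nu=\mu_\omega$, we may take $t=MI_\omega(8n/m)^{1/p}$ in Lemma \ref{lem:cap}. In view of \eqref{eq:q}, this gives
\begin{equation}\label{eq:cap}
\mu_\omega(w=1)^{1/q}\le C_2I_\omega\int_X|\nabla w|^2_\omega\,d\mu_\omega
\end{equation}
for every Lipschitz $w:X\to[0,1]$ with $\mu_\omega(\supp w)\le\frac12$. Here $C_2=128(8n)^{1/p}M$.

By density and Fatou's lemma, it suffices to prove \eqref{eq:sob} for smooth $u$. After subtracting a median, we may assume that $\{u>0\}$ and $\{u<0\}$ both have measure at most $\frac12$. Let $v$ be $u_+$ or $u_-$, and for $k\in\mathbb Z$ set
$$
w_k=\min\big(1,(2^{-k}v-1)_+\big),\qquad m_k=\mu_\omega(w_k=1)=\mu_\omega(v\ge2^{k+1}).
$$
Each $w_k$ is supported in $\{v>0\}$, so \eqref{eq:cap} applies to it. Almost everywhere, $\nabla w_k=2^{-k}\one_{\{2^k<v<2^{k+1}\}}\nabla v$. Since $q\ge1$,
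\begin{align*}
\Big(\int_Xv^{2q}d\mu_\omega\Big)^{1/q}
&\le\Big(\sum_k4^{(k+2)q}m_k\Big)^{1/q}\le16\sum_k4^km_k^{1/q}\\
&\le16C_2I_\omega\sum_k4^k\int_X|\nabla w_k|_\omega^2\,d\mu_\omega
\le16C_2I_\omega\int_X|\nabla v|_\omega^2\,d\mu_\omega .
\end{align*}
Add the inequalities for $u_+$ and $u_-$, and use $\|u-\overline u\|_{L^{2q}(\mu_\omega)}\le2\|u\|_{L^{2q}(\mu_\omega)}$. This gives \eqref{eq:sob} with $C=64C_2$. \hfill\qedsymbol

\section{Sobolev inequalities for singular metrics}\label{sec:singproof}

As in \cite[Sections 7 and 8]{GPSS2}, we approximate the metric and then cut off near $Z$. However, Lemma \ref{lem:cap} does not require the approximating metrics to have bounded entropy, so we can write them down explicitly. By \cite[Lemma 2.1]{DP}, after scaling and subtracting a constant, there is a smooth function $\rho\le0$ on $X^\circ$ that tends to $-\infty$ along $Z$ and satisfies $\ddbar\rho\ge-\omega_X$.

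\begin{lemma}\label{lem:approx}
Let $\omega$ be as in Theorem \ref{thm:sing}. There are K\"ahler metrics $\omega_j$ on $X$ such that $[\omega_j]\to[\theta]$, $\omega_j\to\omega$ locally smoothly on $X^\circ$, and $\mu_{\omega_j}\to\mu_\omega$ in total variation.
\end{lemma}

\begin{proof}
We may assume $\varphi\ge0$. Fix a smooth convex function $\kappa$ that is constant near $-\infty$ and satisfies $\kappa(s)=s$ for $s\ge-1$. Set
$$
\omega_j=\theta+\frac2j\,\omega_X+\ddbar\,\kappa\Big(\varphi+\frac\rho j\Big).
$$
The potential is constant near $Z$, so $\omega_j$ is smooth on $X$. Since $\kappa''\ge0$, $0\le\kappa'\le1$ and $\theta\ge0$, the last term is at least $-(\theta+\omega_X/j)$. Hence $\omega_j$ is K\"ahler. On $\{\rho>-j\}$ we have $\omega_j=\omega+(2\omega_X+\ddbar\rho)/j$, which gives the local convergence. As $V_{\omega_j}\to V_\omega$, the probability densities $e^{F_{\omega_j}}$ converge almost everywhere to the probability density $e^{F_\omega}$. By Scheff\'e's lemma they converge in $L^1$.
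\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:sing}.}
We claim that \eqref{eq:cap} holds, with $C_2=128(16n)^{1/p}M$, for every locally Lipschitz $w:X^\circ\to[0,1]$ with $\mu_\omega(\supp w)\le\frac12$.

Suppose first that $w$ has compact support in $X^\circ$. We may assume that $m=\mu_\omega(w=1)>0$. Put $m_j=\mu_{\omega_j}(w=1)$ and $t_j=MI_{\omega_j}(16n/m)^{1/p}$, and apply Lemma \ref{lem:tail} in the class $[\omega_j]$ with $\nu=\mu_\omega$. For large $j$, every K\"ahler metric in this class is of the form $\omega_j+\ddbar\psi$ with
$$
\mu_{\omega_j}(|\psi|>t_j)\le\frac m{16n}+\|\mu_{\omega_j}-\mu_\omega\|_{TV}\le\frac{m_j}{8n},
$$
and also $\mu_{\omega_j}(\supp w)\le\frac23$. Lemma \ref{lem:cap} gives
$$
m_j^{1-\frac1n}\le128\,t_j\int_X|\nabla w|_{\omega_j}^2\,d\mu_{\omega_j},
$$
and the claim for $w$ follows as $j\to\infty$.

For general $w$, let $\ell>0$ and $h=(\rho+2\ell)_+$. This function has compact support in $X^\circ$, and $0\le h\le2\ell$. Thus
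$$
\int_{X^\circ}|\nabla h|_\omega^2\,\omega^n=-\int_{X^\circ}h\,\Delta_\omega\rho\;\omega^n\le2n\ell\int_{X^\circ}\omega_X\wedge\omega^{n-1}.
$$
The last integral is finite, by Lemma \ref{lem:approx} and Fatou's lemma. So the cut-off function $\eta_\ell=\min(1,h/\ell)$ equals $1$ on $\{\rho\ge-\ell\}$ and satisfies $\|\nabla\eta_\ell\|_{L^2(\mu_\omega)}^2=O(1/\ell)$. Applying the previous case to $\eta_\ell w$, we get
$$
\mu_\omega(w=1,\ \rho\ge-\ell)^{1/q}\le C_2I_\omega\big(\|\nabla w\|_{L^2(\mu_\omega)}+\|\nabla\eta_\ell\|_{L^2(\mu_\omega)}\big)^2 .
$$
Letting $\ell\to\infty$ proves the claim.

Smooth functions of finite norm are dense in $W^{1,2}(X^\circ,\omega)$, by the partition of unity argument of Meyers--Serrin \cite{MS}. The truncation argument in the proof of Theorem \ref{thm:main} uses only \eqref{eq:cap}, so it now applies on $X^\circ$ and gives \eqref{eq:sob}. \hfill\qedsymbol

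\end{document}
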